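\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{defi}{Definition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{ex}[defi]{Example}

\def\id{\operatorname{id}}
\def\<#1>{\langle#1\rangle}
\let\set\mathbb
\def\sem{_{\mathrm{sem}}}
\def\lex{_{\mathrm{lex}}}
\def\BF{\operatorname{BF}}
\def\Good{\operatorname{Good}}
\def\First{\operatorname{First}}
\def\strat{\mathbb{S}}

\title{Small and Almost Complete Symmetry Breakers for Quantified Boolean Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
  The symmetry breaker of Kauers and Seidl for quantified Boolean formulas (QBF)
  has a conjunct for every symmetry, so its size is exponential in general.
  Keeping polynomially many conjuncts can leave exponentially many assignments
  in an orbit. We construct symmetry breakers of polynomial size that leave at
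  least one and at most $O(n)$ assignments in every orbit, where $n$ is the
  number of variables, without adding a quantifier alternation. The construction
  applies to all groups of literal permutations, and more generally to groups
  whose action is given by circuits. It appears to be new even for SAT.
  It is randomized, with exponentially small error probability, and it can be made
  deterministic for prefixes with at least four blocks. A deterministic version
  for SAT would put graph isomorphism into coNP.
\end{abstract}

\section{Introduction}\label{sec:intro}

A solver that has examined an assignment learns nothing from a symmetric copy of it.
A symmetry breaker spares it this work by rejecting copies, while accepting at
least one member of every orbit. We would like such a formula to be small, and we
would like it to accept few copies. The two wishes are hard to reconcile.
The lex-leader formula of Crawford et al.~\cite{CGLR} for SAT accepts exactly one
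member of each orbit, but it has a conjunct for every element of the symmetry group.

For quantified Boolean formulas (QBF), symmetry breaking goes back to Audemard et
al.~\cite{AMS,AJS}. Kauers and Seidl~\cite{KS} developed a general theory, whose main
theorem says that a suitable lex-leader formula is a symmetry breaker for QBF.
This formula also runs over the whole group. They suggest restricting it to a set
of generators, which is sound but comes with no bound on the number of remaining
copies. Seip et al.~\cite{SHKS} have extended the theorem to dependency quantified
formulas, obtaining a more general statement for QBF as well, and have supplemented
it with problem-specific predicates. The size problem persists, as it is present
already for a single quantifier block.

For a single block and a permutation group, the problem has been studied closely.
Luks and Roy~\cite{LR} proved exponential lower bounds for natural lex-leader
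formulas. Anders, Brenner, and Rattan~\cite{ABR} showed that computing complete
symmetry breakers of any kind in polynomial time would put graph isomorphism into
coNP. They also obtained complete breakers of polynomial size for special groups,
and of quasipolynomial size for all permutation groups, the latter from Babai's
canonical forms~\cite{Babai}. For graphs, Janota et al.~\cite{JKPS} gave a complete
breaker of polynomial size that needs a block of universal variables. Small partial
breakers for graphs are compared by the average number of copies they
accept~\cite{Heule}, which is determined experimentally; see~\cite{CJS} for recent
results. We know of no earlier propositional breaker of polynomial size with a
polynomial bound on the number of copies in every orbit, not even for graphs.

\begin{center}\small
\begin{tabular}{|l|c|c|c|}\hline
 method (one block, $n$ variables) & size & left per orbit & new blocks\\\hline
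 full lex-leader \cite{CGLR,KS} & exponential & $1$ & $0$\\
 truncated lex-leader (see Thm.~\ref{thm:lex}) & polynomial & up to $2^{\Omega(n)}$ & $0$\\
 canonical forms \cite{Babai,ABR} & quasipolynomial & $1$ & $0$\\
 universal variables \cite{JKPS} & polynomial & $1$ & $1$\\
 Thm.~\ref{thm:main} (randomized) & polynomial & $O(n)$ & $0$\\\hline
\end{tabular}
\end{center}

Our goal is to provide such a breaker, for QBFs with any number of blocks.
We show in Thm.~\ref{thm:main} that the formula of Kauers and Seidl can be replaced
by one of polynomial size, with no new quantifier alternation, such that every orbit
retains between $1$ and $O(n)$ assignments. This holds for every group of literal
permutations given by generators, and more generally for every group with a small
description by circuits. The construction is randomized. For four or more blocks we
remove the randomness, and for one block we show that removing it would put graph
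isomorphism into coNP (Thm.~\ref{thm:gi}).

The idea is to choose representatives with a hash function instead of an order.
Hashing the assignments themselves does not work, because orbits differ too much in
size. We therefore attach to each assignment a witness, in such a way that every
orbit has the same number of witnessed members. The tools are classical.
Thinning out a set by hashing is familiar from Valiant and Vazirani~\cite{VV}, and
hash functions of high independence were used by Bellare, Goldreich, and
Petrank~\cite{BGP} to obtain cells that are small and nonempty. Pairing a graph with
one of its automorphisms is the counting device in the public-coin protocol for
graph nonisomorphism~\cite{GS,KST}. Our contribution is to turn these tools into
symmetry breakers and to extend the counting to the positions of a quantified game.

\section{Quantified Boolean Formulas}\label{sec:qbf}

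Let $X$ be a set of $n$ variables and $\BF(X)$ the set of Boolean formulas over~$X$.
We write $[\phi]_\sigma\in\{\bot,\top\}$ for the value of $\phi$ under an
assignment~$\sigma$, and we identify $\bot<\top$ with $0<1$.
A QBF has the form $P.\phi$ with $\phi\in\BF(X)$ and a prefix
$P=Q_1X_1\dots Q_kX_k$. Here the \emph{blocks} $X_1,\dots,X_k$ are nonempty and
partition~$X$, and the quantifiers $Q_i\in\{\exists,\forall\}$ alternate.

We view a QBF as a game in which a move assigns a whole block. Let $A_i$ be the set
of assignments of $X_1\cup\dots\cup X_i$. Its elements are the \emph{positions} of
level~$i$, and the elements of $A=A_k$ are the \emph{plays}. The restriction of a
position $\sigma$ to level $i$ is denoted by~$\sigma_{\le i}$. A \emph{move} at
$\rho\in A_{i-1}$ is a position $\pi\in A_i$ with $\pi_{\le i-1}=\rho$.
A position \emph{occurs} in a set of plays if it is a restriction of one of them.

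An \emph{existential strategy} is a nonempty set $s$ of plays with the following
property: if $\rho\in A_{i-1}$ occurs in~$s$, then exactly one move at $\rho$ occurs
in $s$ when $Q_i=\exists$, and all moves at $\rho$ occur in $s$ when $Q_i=\forall$.
These are the sets of paths of the strategy trees of~\cite{KS}.
\emph{Universal strategies} are defined with the quantifiers exchanged.
The two sets of strategies are denoted by $\strat_\exists(P)$ and $\strat_\forall(P)$.
The QBF $P.\phi$ is true iff some existential strategy consists of models of~$\phi$,
and it is false iff some universal strategy contains no model of~$\phi$.

Formulas may be given as circuits and may contain quantified auxiliary variables.
If their free variables belong to~$X$, we treat them as elements of $\BF(X)$.
Two standard facts will be used. First, by the Tseitin transformation, a circuit is
equivalent to $\exists T.\theta$ for a CNF $\theta$ of linear size, and to
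$\forall T.\theta'$ for a DNF $\theta'$ of linear size. Second, if all bound variables
are distinct, quantifiers can be moved across $\land,\lor,\neg,\to$ to the front in any
order that keeps each quantifier behind those in whose scope it lies, where
quantifiers in negative position are flipped (see, e.g.,~\cite{ESTWZ}).
The next definition says what it means that auxiliary variables leave a game unchanged.

\begin{defi}
  Let $P'$ be obtained from $P$ by adding new variables to its blocks, and possibly
  a further block of new variables at the end. A QBF $P'.\theta'$ \emph{encodes}
  $P.\theta$ if for every position $\rho$ of any level $0,\dots,k$, the two QBFs have
  the same truth value after the variables assigned by $\rho$ are replaced by their
  values and dropped from the prefixes.
\end{defi}

\section{Groups and Group Actions}\label{sec:groups}

If a finite group $G$ acts on a set containing~$\sigma$, we write $G\sigma$ for the
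orbit and $G_\sigma=\{g\in G:g(\sigma)=\sigma\}$ for the stabilizer of~$\sigma$.
We have $|G\sigma|\,|G_\sigma|=|G|$.
Our groups are groups of permutations of~$A$. Such a permutation $g$ corresponds to
formulas $g(x)$, $x\in X$, via $[g(x)]_\sigma=g(\sigma)(x)$. If all $g(x)$ are
literals, we call $g$ a \emph{literal permutation}. In order to speak about
polynomial size, we have to say how a group is given.

\begin{defi}\label{def:desc}
  A \emph{description} of a group $G$ of permutations of $A$ consists of the number
  $|G|$ and two circuits. For some surjective map $\{0,1\}^m\to G$, $u\mapsto g_u$,
  and some injective map $\nu\colon G\to\{0,1\}^m$, the first circuit computes
  $g_u(\sigma)$ from $u$ and~$\sigma$, and the second computes $\nu(g_u)$ from~$u$.
  We call $u$ a \emph{code} and $\nu(g_u)$ the \emph{name} of~$g_u$.
  The \emph{size} of the description is $n+m$ plus the number of gates.
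\end{defi}

A list of all group elements yields a description of size polynomial in the length
of the list, with indices as codes and names. So every group has a description.
For the groups that usually arise, there are much smaller ones.

\begin{lem}\label{lem:desc}
  \begin{enumerate}
  \item From generators of a group of literal permutations, a description of size
    $O(n^3)$ with $m=O(n\log n)$ can be computed in polynomial time.
  \item From generators and the order of a group of invertible affine maps
    of~$\set F_2^n$, a description can be computed in polynomial time.
  \end{enumerate}
\end{lem}
\begin{proof}
  1. Let $G$ act on the $2n$ literals, and let $G^{(j)}$ be the subgroup that fixes
  the first $j$ variables. Sets $T_j$ of coset representatives of $G^{(j)}$ in
  $G^{(j-1)}$ can be computed in polynomial time~\cite{FHL}. We have $|T_j|\le 2n$,
  every element of $G$ is a unique product $t_1\cdots t_n$ with $t_j\in T_j$, and
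  $|G|=\prod_j|T_j|$. A code is a list of $n$ indices selecting the~$t_j$. We
  normalize it by replacing each index that is out of range by the first index, and
  take the normalized code as the name. Applying the selected element of $T_j$ to
  an assignment takes $O(n^2)$ gates.

  2. By the reachability lemma of Babai and Szemer\'edi~\cite{BS}, every element of a
  finite group $G$ can be obtained from any set of generators by a straight-line
  program with at most $(1+\log_2|G|)^2$ multiplications and inversions. Here
  $\log_2|G|\le n^2+n$. A code is such a program, and malformed programs stand for
  the identity. A circuit evaluates the program on $(n+1)\times(n+1)$ matrices.
  The resulting matrix, padded to length~$m$, is the name. \qed
\end{proof}

\section{Syntactic and Semantic Symmetries}\label{sec:sym}

Symmetries must respect the prefix. The admissible functions of~\cite{KS} do so by
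requiring that $g(x)$ only contains variables from the block of~$x$. Relaxed
conditions have been studied in~\cite{SHKS}. The following condition, which allows
all earlier blocks of both players, is sufficient for us.

\begin{defi}
  A permutation $g$ of $A$ is \emph{triangular} if for every $i$ the position
  $g(\sigma)_{\le i}$ depends only on~$\sigma_{\le i}$. A group of triangular
  permutations is called a \emph{triangular group}. It is a \emph{syntactic symmetry
  group} for $P.\phi$ if $[\phi]_{g(\sigma)}=[\phi]_\sigma$ for all its elements $g$
  and all $\sigma\in A$.
\end{defi}

Every group acting admissibly in the sense of~\cite{KS} induces a triangular group.

\begin{ex}\label{ex:tri}
  For $\forall x\exists z\exists y.(y\leftrightarrow(x\land z))$, consider the
  involution $g$ with $g(x)=x$, $g(z)=\neg z$, $g(y)=y\oplus x$. Then $\{\id,g\}$ is a
  syntactic symmetry group. It is not admissible in the sense of~\cite{KS}, because
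  $g(y)$ depends on~$x$.
\end{ex}

A triangular permutation $g$ induces a surjective, hence bijective, map on each~$A_i$,
which we also denote by~$g$. A circuit for $g$ gives a circuit for this map: extend
the position arbitrarily, apply~$g$, and restrict the result. Since $g$ maps the
moves at $\rho$ bijectively to the moves at $g(\rho)$, it maps strategies to
strategies. As in~\cite{KS}, we need a larger group acting on strategies.

\begin{defi}
  Let $G$ be a triangular group. Its \emph{associated group} $G\sem$ on
  $\strat_\exists(P)$ consists of all bijections $f$ of $\strat_\exists(P)$ such that
  for all $s\in\strat_\exists(P)$ and all $\sigma\in f(s)$ there is a $g\in G$ with
  $g(\sigma)\in s$. The associated group on $\strat_\forall(P)$ is defined in the
  same way.
\end{defi}

This set of bijections is finite and closed under composition, so it is a group.
If $G$ is a syntactic symmetry group for $P.\phi$, then $G\sem$ maps winning
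strategies to winning strategies. The next lemma shows that it allows us to use
different symmetries at different positions.

\begin{lem}\label{lem:glue}
  Let $G$ be a triangular group, let $1\le i\le k$, and choose $g_\rho\in G_\rho$ for
  every $\rho\in A_{i-1}$. Define $F(\sigma)=g_\rho(\sigma)$, where
  $\rho=\sigma_{\le i-1}$. Then $F$ is a triangular permutation that fixes all positions
  of levels below~$i$, and the map $s\mapsto F(s)$ belongs to $G\sem$, for either player.
\end{lem}
\begin{proof}
  Each $g_\rho$ permutes the plays that extend~$\rho$. Hence $F$ is a permutation and
  $F(\sigma)_{\le j}=\sigma_{\le j}$ for $j<i$. For $j\ge i$, the position
  $\sigma_{\le j}$ determines $\rho$ and therefore also
  $F(\sigma)_{\le j}=g_\rho(\sigma_{\le j})$. So $F$ is triangular and permutes the
  strategies. Finally, the play $F(\sigma)\in F(s)$ is mapped to $\sigma\in s$ by
  $g_\rho^{-1}\in G$. \qed
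\end{proof}

\section{Existential and Universal Symmetry Breakers}\label{sec:breakers}

Fix a triangular group~$G$. A formula $\psi\in\BF(X)$ is an \emph{existential symmetry
breaker} if for every $s\in\strat_\exists(P)$ there is an $f\in G\sem$ such that all
plays of $f(s)$ satisfy~$\psi$. It is a \emph{universal symmetry breaker} if for every
$s\in\strat_\forall(P)$ there is an $f\in G\sem$ such that all plays of $f(s)$
falsify~$\psi$. The definitions in~\cite{KS} also permit applying an element of $G$
to~$\psi$, so our breakers are in particular breakers in their sense.
We build them block by block.

\begin{defi}
  Let $\rho\in A_{i-1}$. The orbits of $G_\rho$ on the moves at $\rho$ are called
  \emph{classes} of level~$i$. A formula $\psi_i\in\BF(X_1\cup\dots\cup X_i)$ is
  \emph{sound} if every class of level $i$ contains a model of~$\psi_i$. Its
  \emph{redundancy} is the largest number of models in such a class.

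  A \emph{filter} is a tuple $\psi=(\psi_1,\dots,\psi_k)$ with
  $\psi_i\in\BF(X_1\cup\dots\cup X_i)$. It is sound if all $\psi_i$ are sound.
  A position of level $i$ is \emph{legal} if it satisfies $\psi_1,\dots,\psi_i$.
\end{defi}

The classes of level $i$ partition~$A_i$. If $\pi$ is a move at~$\rho$, then $g(\pi)$
is a move at $\rho$ iff $g\in G_\rho$. So the class of $\pi$ consists of all moves
at $\rho$ that lie in the orbit~$G\pi$. For a filter $\psi$ and $\phi\in\BF(X)$, set
\[
  \psi_\exists=\bigwedge_{Q_i=\exists}\psi_i,\qquad
  \psi_\forall=\neg\bigwedge_{Q_i=\forall}\psi_i,\qquad
  \phi^\psi=\psi_1\circ_1\bigl(\psi_2\circ_2\cdots(\psi_k\circ_k\phi)\cdots\bigr),
\]
where $\circ_i$ is $\land$ if $Q_i=\exists$ and $\to$ if $Q_i=\forall$.
In the game $P.\phi^\psi$, the first player who moves to an illegal position loses,
and legal plays are decided by~$\phi$.

\begin{thm}\label{thm:filter}
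  Let $\psi$ be a sound filter for a triangular group~$G$.
  \begin{enumerate}
  \item $\psi_\exists$ is an existential and $\psi_\forall$ is a universal symmetry breaker.
  \item If $G$ is a syntactic symmetry group for $P.\phi$, then $P.\phi$,
    $P.(\phi\land\psi_\exists)$, $P.(\phi\lor\psi_\forall)$, and $P.\phi^\psi$ have the
    same truth value.
  \item If $\psi_i$ has redundancy $r_i$ for $i=1,\dots,k$, then every orbit of $G$ on
    $A$ contains at least one and at most $r_1\cdots r_k$ legal plays.
  \end{enumerate}
\end{thm}
\begin{proof}
  1. Let $s\in\strat_\exists(P)$. We treat the existential blocks from left to right.
  Suppose that $Q_i=\exists$ and that all plays of $s$ satisfy $\psi_j$ for all $j<i$
  with $Q_j=\exists$. For each $\rho\in A_{i-1}$ occurring in~$s$, let $\pi_\rho$ be the
  move that $s$ makes at~$\rho$. By soundness, there is a $g_\rho\in G_\rho$ such that
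  $g_\rho(\pi_\rho)$ satisfies~$\psi_i$. For all other~$\rho$, let $g_\rho=\id$.
  With $F$ as in Lemma~\ref{lem:glue}, the strategy $F(s)$ agrees with $s$ on the
  levels below~$i$, and all its plays satisfy~$\psi_i$. Continue with $F(s)$ in place
  of~$s$. The composition of all the maps used is the desired element of~$G\sem$.
  The same argument applies to universal strategies and universal blocks.

  2. Each of the four matrices is implied by $\phi\land\psi_\exists$ and implies
  $\phi\lor\psi_\forall$. If $P.\phi$ is true, part~1 turns a winning existential
  strategy into one for $P.(\phi\land\psi_\exists)$, so all four QBFs are true.
  If $P.\phi$ is false, part~1 turns a winning universal strategy into one for
  $P.(\phi\lor\psi_\forall)$, so all four are false.

  3. We show by induction that every orbit $O\subseteq A_i$ contains between $1$ and
  $r_1\cdots r_i$ legal positions. This is clear for $i=0$. For $i>0$, the
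  restrictions of the elements of $O$ form an orbit $O'\subseteq A_{i-1}$. For each
  $\rho\in O'$, the moves at $\rho$ that lie in $O$ form a single class. Hence each
  legal $\rho\in O'$ has between $1$ and $r_i$ legal extensions in~$O$, and the other
  elements of $O'$ have none. \qed
\end{proof}

Number the variables $x_1,\dots,x_n$ in accordance with the prefix, and let $L_i$ say
that a position is the lexicographically smallest one in its class. That is,
\begin{equation}\label{eq:L}
  L_i(\pi)\iff\forall g\in G:\bigl(g(\pi_{\le i-1})=\pi_{\le i-1}\ \to\ \pi\le\lex g(\pi)\bigr).
\end{equation}
Each $L_i$ is sound and has redundancy~$1$. For the filter $L=(L_1,\dots,L_k)$,
spelling out the comparisons shows that $L_\exists$ is equivalent to
\begin{equation}\label{eq:KS}
  \bigwedge_{x_j\text{ existential}}\ \bigwedge_{g\in G}
  \biggl(\Bigl(\bigwedge_{l<j}(x_l\leftrightarrow g(x_l))\Bigr)\to\bigl(x_j\to g(x_j)\bigr)\biggr).
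\end{equation}
The main theorem of Kauers and Seidl~\cite[Sect.~8]{KS} states that \eqref{eq:KS} is an
existential symmetry breaker for admissible groups. It is thus a special case of
Thm.~\ref{thm:filter}. In Example~\ref{ex:tri}, the breaker is equivalent to~$\neg z$.

\section{Limits of Small Symmetry Breakers}\label{sec:limits}

Before we turn to the construction, we discuss two obstacles. Both arise for a single
existential block, where the classes are just the orbits of assignments. The first is
that \eqref{eq:KS} cannot be made small by dropping conjuncts, however well they are
chosen. Luks and Roy~\cite{LR} proved lower bounds for complete lex-leader formulas.
The following bound also covers incomplete ones.

\begin{thm}\label{thm:lex}
  For every $q\ge2$ there is a group $G$ of permutations of $n=40q$ variables with the
  following property. For every order of the variables and every nonempty
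  $E\subseteq G$, some orbit contains at least $2^{n/40}/(2|E|^{14})$ assignments
  $\sigma$ with $\sigma\le\lex g(\sigma)$ for all $g\in E$.
\end{thm}
\begin{proof}
  There is a subspace $C\subseteq\set F_2^{20q}$ such that all nonzero vectors of $C$
  and of $C^\perp$ have weight greater than~$2q$. Indeed, by the entropy bound, at most
  $2^{0.47\cdot20q}$ vectors have weight at most~$2q$. For a random $C$ of
  dimension~$10q$, a given nonzero vector lies in $C\cup C^\perp$ with probability at
  most $2^{1-10q}$. So the expected number of offending vectors is at most
  $2^{1-0.6q}<1$.

  Take variables $y_j,z_j$ for $j=1,\dots,20q$. For $c\in C$, let $g_c$ exchange $y_j$
  with $z_j$ for all $j$ with $c_j=1$, and let $G=\{g_c:c\in C\}$. Given an order of
  the variables, we may rename them so that $y_j$ precedes $z_j$ and $y_{j+1}$ for
  all~$j$. This only permutes the coordinates of~$C$. Let $J$ be the set of the last
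  $q$ coordinates.

  Every nonzero $c\in C$ has more than $q$ ones among the $19q$ coordinates
  outside~$J$. Hence for any set of such vectors, one of these coordinates is a one in
  at least a fraction $1/19$ of them. Choosing coordinates greedily, we obtain a set $R$
  disjoint from $J$ with $|R|\le19\ln|E|+1$ that meets the support of every
  $c\ne0$ with $g_c\in E$. Note that $2^{|R|}\le2|E|^{14}$.

  Let $\sigma$ assign $(y_j,z_j)=(0,1)$ for $j\in R\cup J$ and $(y_j,z_j)=(0,0)$
  otherwise. Let $C'\subseteq C$ be the subspace of vectors that vanish on~$R$, and let
  $\tau=g_{c'}(\sigma)$ with $c'\in C'$. If $g_c\in E$ and $c\ne0$, then the first
  variable on which $\tau$ and $g_c(\tau)$ differ is~$y_j$, where $j$ is the smallest
  element of $R$ with $c_j=1$. As $\tau(y_j)=0$, we have $\tau<\lex g_c(\tau)$.
  So $\tau$ satisfies all the constraints.

  The number of different $\tau$ is the size of the projection of $C'$ to~$J$.
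  Since $C^\perp$ has no nonzero vector supported in~$J$, the space $C$ projects
  onto~$\set F_2^J$. Since $C'$ has codimension at most $|R|$ in~$C$, its projection has
  at least $2^{q-|R|}\ge2^{q}/(2|E|^{14})$ elements. \qed
\end{proof}

The second obstacle concerns all deterministic constructions. Anders, Brenner, and
Rattan~\cite{ABR} proved the following statement for redundancy~$1$. We extend it to
polynomial redundancy by running their argument on many graphs at once.

\begin{thm}\label{thm:gi}
  Let $a$ be a constant. Suppose that a deterministic algorithm computes, in time
  polynomial in~$w$, a formula $\exists Y.\theta$ with quantifier-free $\theta$ that
  accepts at least one and at most $w^a$ adjacency matrices of every graph with $w$
  vertices. Then graph isomorphism is in coNP.
\end{thm}
\begin{proof}
  Let $\Gamma_0,\Gamma_1$ be graphs with $v$ vertices. For $i\ge1$, let $\Gamma_j^{(i)}$
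  arise from $\Gamma_j$ by adding $i$ vertices that are adjacent to all other vertices.
  This graph is connected, and by passing to complements we see that
  $\Gamma_0^{(i)}\cong\Gamma_1^{(i)}$ iff $\Gamma_0\cong\Gamma_1$.
  For $\beta\in\{0,1\}^r$, let $\Delta_\beta$ be the disjoint union of
  $\Gamma_{\beta_1}^{(1)},\dots,\Gamma_{\beta_r}^{(r)}$. It has $w=rv+r(r+1)/2$ vertices,
  and its components have distinct sizes. Choose the least $r\ge1$ with $2^r>w^a$.
  Then $2^r$ is polynomial in~$v$.

  A certificate for $\Gamma_0\not\cong\Gamma_1$ gives, for each~$\beta$, a relabeling of
  $\Delta_\beta$ and an assignment of $Y$ that together satisfy~$\theta$, such that the
  $2^r$ adjacency matrices are distinct. It can be checked in polynomial time.
  If $\Gamma_0\not\cong\Gamma_1$, the $\Delta_\beta$ are pairwise nonisomorphic, so a
  certificate exists. If $\Gamma_0\cong\Gamma_1$, they are all isomorphic, and a
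  certificate would exhibit more than $w^a$ accepted matrices of one graph. \qed
\end{proof}

\section{Construction of Symmetry Breakers}\label{sec:construction}

Let $G$ be a triangular group with a description of size~$d$ and codes of length~$m$.
We want to keep a small random sample of every class. No single sampling rate will do:
a rate that thins out the large classes erases the small ones. The following lemma
removes this difficulty.

\begin{lem}\label{lem:count}
  For every class $K$ of moves at a position~$\rho$, the set
  \[
    W(K)=\{(\pi,g,\rho'):\pi\in K,\ g\in G_\pi,\ \rho'\in G\rho\}
  \]
  has exactly $|G|$ elements.
\end{lem}
\begin{proof}
  Let $\pi\in K$. By triangularity, $G_\pi\subseteq G_\rho$. So $G_\pi$ is the
  stabilizer of $\pi$ in~$G_\rho$, and as $K$ is the orbit of $\pi$ under~$G_\rho$, we
  have $|G_\pi|=|G_\rho|/|K|$. Therefore $|W(K)|=|G_\rho|\,|G\rho|=|G|$. \qed
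\end{proof}

\begin{ex}
  Let $S_3$ act on the three edge variables of a graph with three vertices, and let
  $k=1$. Then $\rho$ is the empty position. The class of the triangle has one element,
  which has six automorphisms. The class of the path has three elements with two
  automorphisms each. In both cases, $|W(K)|=6$.
\end{ex}

The third component of the triples is needed for the inner blocks. Without it, the
count would be $|G_\rho|$, which varies with the earlier moves and which we do not
know how to compute in polynomial time. With it, we only need~$|G|$.

Next we choose the hash function. Fix an integer $\lambda\ge1$ and set $b=n+\lambda+2$.
Let $N$ be the least number of the form $2\cdot3^j$ with $N\ge2n+m$. The polynomial
$z^N+z^{N/2}+1$ is irreducible over~$\set F_2$~\cite{vL}, and we use it to identify
$\{0,1\}^N$ with a field~$\set F$. For $c=(c_0,\dots,c_{12b-1})\in\set F^{12b}$, let
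$h_c(w)=\sum_jc_jw^j$. If $c$ is uniformly random, then by interpolation the values of
$h_c$ at any $12b$ or fewer distinct points are independent and uniform.
Let $\ell=\lfloor\log_2(|G|/b)\rfloor$ if $|G|\ge b$, and $\ell=0$ otherwise. We have
$\ell\le m\le N$. Call $w\in\set F$ \emph{marked} if the first $\ell$ bits of $h_c(w)$
are zero. The following estimate is of a standard kind (cf.~\cite{BGP}).

\begin{lem}\label{lem:hash}
  Let $W\subseteq\set F$ with $|W|=|G|$, and let $Z$ be the number of marked elements
  of~$W$. For uniformly random~$c$, we have $1\le Z<5b$ with probability at least
  $1-2^{1-b}$.
\end{lem}
\begin{proof}
  If $|G|<b$, then $Z=|G|$ and we are done. Otherwise, let $p=2^{-\ell}$ and $\mu=p|G|$,
  so that $b\le\mu<2b$. Let $t=12b$. For $j\le t$, independence gives
  \[
    S_j:=\set E\binom Zj=\binom{|G|}{j}p^j\le\frac{\mu^j}{j!}.
  \]
  By Markov's inequality,
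  \[
    \Pr[Z\ge5b]\le\frac{S_b}{\binom{5b}{b}}
    \le\frac{\mu^b}{5b(5b-1)\cdots(4b+1)}\le2^{-b}.
  \]
  Since $t$ is even, the Bonferroni inequalities give
  $\Pr[Z=0]\le\sum_{j=0}^t(-1)^jS_j$. A binomial random variable with parameters $|G|$
  and $p$ has the same~$S_j$, and for this variable the Bonferroni inequalities give
  $\sum_{j=0}^{t-1}(-1)^jS_j\le(1-p)^{|G|}\le e^{-b}$. Moreover,
  $S_t\le(e\mu/t)^t\le(e/6)^t\le2^{-12b}$. Hence
  $\Pr[Z=0]\le e^{-b}+2^{-12b}\le2^{-b}$. \qed
\end{proof}

Write $\<\pi,\nu(g),\rho'>\in\set F$ for the concatenation of the three strings, padded
with zeros to length~$N$. For $\pi\in A_i$, define
\begin{equation}\label{eq:chi}
  \chi_i(\pi)\iff\exists u,u'\in\{0,1\}^m:\ g_u(\pi)=\pi\ \land\
  \bigl\langle\pi,\nu(g_u),g_{u'}(\pi_{\le i-1})\bigr\rangle\text{ is marked}.
\end{equation}
We are now ready for the main result.

\begin{thm}\label{thm:main}
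  Let $P$ be a prefix with $n$ variables and $k$ blocks, let $G$ be a triangular group
  given by a description of size~$d$, and let $\phi\in\BF(X)$ and $\lambda\ge1$.
  There are algorithms for the following tasks that run in time polynomial in $d$,
  $\lambda$, and the size of~$\phi$.
  \begin{enumerate}
  \item A randomized algorithm computes a filter $\chi$ with $\chi_i=\exists Y_i.\theta_i$,
    where $\theta_i$ is a CNF of size $O(d+(n+\lambda)(n+m)^2)$. With probability at
    least $1-2^{-\lambda}$, all $\chi_i$ are sound and have redundancy less than
    $5(n+\lambda+2)$. In this case, $\chi_\exists$ is an existential and $\chi_\forall$
    is a universal symmetry breaker.
  \item A randomized algorithm computes a QBF with $k$ blocks that encodes $P.\phi^\psi$
    for a filter~$\psi$. With probability at least $1-2^{-\lambda}$, this filter is
    sound, and every orbit of $G$ contains at least one and fewer than
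    $5(n+\lambda+2)$ legal plays.
  \item If $k\ge4$, a deterministic algorithm computes a QBF with $k$ blocks that encodes
    $P.\phi^\psi$ for a sound filter $\psi$ such that every orbit contains at least one
    and fewer than $5(n+3)$ legal plays.
  \item For every~$k$, a deterministic algorithm computes a QBF with $k+1$ blocks that
    encodes $P.\phi^L$. Every orbit contains exactly one legal play of~$L$.
  \end{enumerate}
  In parts 2--4, the matrix of the output is in CNF if its last block is existential and
  in DNF otherwise. If $G$ is a syntactic symmetry group for $P.\phi$ and the filter is
  sound, the output has the same truth value as $P.\phi$.
\end{thm}
\begin{proof}
  1. Choose $c$ at random and define $\chi_i$ by~\eqref{eq:chi}. The quantifier-free
  part needs two copies of the first circuit of the description, one copy of the
  second, and $12b$ steps of Horner's rule with $O(N^2)$ gates each. As $N=O(n+m)$, the
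  Tseitin transformation yields a CNF of the claimed size.

  Let $K$ be a class of level~$i$. The map $(\pi,g,\rho')\mapsto\<\pi,\nu(g),\rho'>$ is
  injective on $W(K)$, so by Lemma~\ref{lem:count} its image has $|G|$ elements.
  Since every element of $G$ has a code, a position $\pi\in K$ satisfies $\chi_i$ iff it
  is the first component of a triple in $W(K)$ whose image is marked. By
  Lemma~\ref{lem:hash}, with probability at least $1-2^{1-b}$ there are at least one and
  fewer than $5b$ such triples, and then there are at least one and fewer than $5b$
  such positions. The number of classes of all levels is at most
  $|A_1|+\dots+|A_k|<2^{n+1}$. So the probability that some class fails is at most
  $2^{n+2-b}=2^{-\lambda}$. The last claim follows from Thm.~\ref{thm:filter}.

  2. Take $\psi=(L_1,\dots,L_{k-1},\chi_k)$. Its properties follow from part~1 and
  Thm.~\ref{thm:filter}, because each $L_i$ is sound and has redundancy~$1$.
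  For the encoding, replace the quantifier over $G$ in~\eqref{eq:L} by a quantifier over
  codes. This gives $L_i=\forall U_i.\eta_i$, with $m$ fresh variables $U_i$ and a
  circuit $\eta_i$ of size~$O(d)$. Since $\psi_i$ does not depend on blocks
  after~$X_i$, the QBF $P.\phi^\psi$ is equivalent to
  \begin{equation}\label{eq:nested}
    Q_1X_1\Bigl(\psi_1\circ_1Q_2X_2\bigl(\psi_2\circ_2\cdots Q_kX_k(\psi_k\circ_k\phi)\cdots\bigr)\Bigr).
  \end{equation}
  Here $\psi_i$ occurs positively if $Q_i=\exists$ and negatively if $Q_i=\forall$.
  When we move the quantifiers to the front, the quantifier of $U_i$ therefore becomes
  the opposite of~$Q_i$. For $i<k$ this is $Q_{i+1}$, and we add $U_i$ to block $i+1$.
  The existential quantifier of $\chi_k$ becomes~$Q_k$, and we add its variables to
  block~$k$. This order respects the scopes in~\eqref{eq:nested}. Finally, apply the
  Tseitin transformation and add its variables to the last block.
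  All these equivalences remain valid when the variables assigned by a position are
  replaced by constants and their quantifiers are dropped. So the result encodes
  $P.\phi^\psi$.

  3. Let $\lambda=1$ and regard the bits of $c$ as variables. Write $\chi_k^c$ for
  $\chi_k$, and $\Phi_c$ for the QBF of part~2 before the Tseitin transformation.
  Let $\Good(c)$ be the conjunction of the following two statements.
  \begin{itemize}
  \item For all $\sigma\in A$ there is a code $u$ such that $g_u$ fixes
    $\sigma_{\le k-1}$ and $g_u(\sigma)$ satisfies~$\chi_k^c$.
  \item There are no $\sigma\in A$ and codes $u_1,\dots,u_{5b}$ such that all $g_{u_j}$
    fix $\sigma_{\le k-1}$ and the plays $g_{u_j}(\sigma)$ are distinct and all
    satisfy~$\chi_k^c$.
  \end{itemize}
  This says that $\chi_k^c$ is sound and has redundancy less than $5b=5(n+3)$.
  As $\chi_k^c$ is an existential formula, $\Good(c)$ has polynomial size and quantifier
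  pattern $\forall\exists$. Hence
  \[
    \First(c)=\Good(c)\land\forall c'\,\bigl(c'<\lex c\to\neg\Good(c')\bigr)
  \]
  has polynomial size and pattern $\forall\exists\forall$. By part~1, a good $c$ exists,
  so exactly one $c^*$ satisfies $\First$. Take $\exists c\,(\First(c)\land\Phi_c)$ if
  $Q_1=\exists$, and $\forall c\,(\First(c)\to\Phi_c)$ if $Q_1=\forall$. This formula is
  equivalent to $\Phi_{c^*}$, also after a position has been substituted. Add $c$ to
  the first block. When moved to the front, the quantifiers of $\First$ have the pattern
  $\forall\exists\forall$ in the first case and $\exists\forall\exists$ in the second.
  In both cases this is $Q_2Q_3Q_4$, so their variables can be added to blocks 2, 3,
  and~4. Finish with the Tseitin transformation.

  4. Proceed as in part~2 with the filter~$L$, and let $U_k$ form block $k+1$.

  The final statement about truth values is part~2 of Thm.~\ref{thm:filter}. \qed
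\end{proof}

Part~4, and with it the treatment of the first $k-1$ blocks in part~2, extends the
encoding of Janota et al.~\cite{JKPS} from graphs to general groups and to all blocks.
Singling out the first good string by quantifiers, as in part~3, is a device known from
Kannan's theorem~\cite{Kannan}. The essential new ingredient is~\eqref{eq:chi}, which
makes the additional block unnecessary.

The breaker $\chi_\exists$ of part~1 can be used wherever \eqref{eq:KS} is used.
If $\phi$ is in CNF, we add the clauses of $\theta_i$ for all existential blocks and put
$Y_i$ into block~$i$. For a single block, we obtain the following statement about SAT.

\begin{cor}
  For every group of literal permutations on $n$ variables $X$, there is a CNF $\theta$
  of size $O(n^3\log^2n)$ over $X$ and auxiliary variables such that every orbit
  contains at least one and at most $10n+9$ assignments of $X$ that extend to a model
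  of~$\theta$. The same bounds hold for the total number of models of $\theta$ whose
  restriction to $X$ lies in a given orbit. From generators of the group, $\theta$ can be
  found in randomized polynomial time with error probability at most~$2^{-n}$.
\end{cor}
\begin{proof}
  Combine Lemma~\ref{lem:desc} with part~1 of Thm.~\ref{thm:main} for $k=1$ and
  $\lambda=n$. In~\eqref{eq:chi} we can omit~$u'$, because $\pi_{\le0}$ is the empty
  position, and we can require $u$ to be normalized, so that each group element has
  exactly one code. The Tseitin variables are determined by $X$ and~$u$. The models of
  $\theta$ over an orbit $K$ then correspond bijectively to the triples in $W(K)$ with
  marked image, and these are what the proof of part~1 counts. \qed
\end{proof}

So the auxiliary variables do not hide further copies of a solution. For the groups of
Thm.~\ref{thm:lex}, where any polynomial number of lex-leader constraints leaves
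$2^{\Omega(n)}$ assignments in some orbit, $\theta$ leaves~$O(n)$. For graphs with $v$
vertices, it accepts $O(v^2)$ adjacency matrices per isomorphism class. By
Thm.~\ref{thm:gi}, a deterministic polynomial-time algorithm with this guarantee would
settle the open question whether graph isomorphism is in coNP.

Several questions remain. We do not know whether redundancy~$1$ can be reached in the
last block with polynomial size and no further block. Thm.~\ref{thm:gi} does not stand
in the way of a randomized construction of this kind. We also do not know whether
part~3 of Thm.~\ref{thm:main} holds for two or three blocks. Another direction is the
setting of~\cite{SHKS}, where incomparable dependency sets prevent the independent
choices made in Lemma~\ref{lem:glue}. Finally, our results concern size and redundancy
only, and we have made no experiments. Finite field arithmetic is unlikely to propagate
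well in current solvers, and it would be interesting to see whether cheaper hash
functions make the approach useful in practice.

\begin{thebibliography}{99}

\bibitem{ABR}
Anders, M., Brenner, S., Rattan, G.:
The complexity of symmetry breaking beyond lex-leader.
In: Proc. CP 2024. LIPIcs 307, 3:1--3:24 (2024). arXiv:2407.04419

\bibitem{AJS}
Audemard, G., Jabbour, S., Sa\"{\i}s, L.:
Symmetry breaking in quantified Boolean formulae.
In: Proc. IJCAI (2007)

\bibitem{AMS}
Audemard, G., Mazure, B., Sa\"{\i}s, L.:
Dealing with symmetries in quantified Boolean formulas.
In: Proc. SAT (2004)

\bibitem{Babai}
Babai, L.:
Canonical form for graphs in quasipolynomial time: preliminary report.
In: Proc. STOC (2019)

\bibitem{BS}
Babai, L., Szemer\'edi, E.:
On the complexity of matrix group problems~I.
In: Proc. FOCS (1984)

\bibitem{BGP}
Bellare, M., Goldreich, O., Petrank, E.:
Uniform generation of NP-witnesses using an NP-oracle.
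Inf. Comput. 163(2), 510--526 (2000)

\bibitem{CJS}
Codish, M., Janota, M., Stuckey, P.J.:
Compact partial symmetry breaking for graph search problems.
arXiv:2609.21555 (2026)

\bibitem{CGLR}
Crawford, J.M., Ginsberg, M.L., Luks, E.M., Roy, A.:
Symmetry-breaking predicates for search problems.
In: Proc. KR, 148--159 (1996)

\bibitem{ESTWZ}
Egly, U., Seidl, M., Tompits, H., Woltran, S., Zolda, M.:
Comparing different prenexing strategies for quantified Boolean formulas.
In: Proc. SAT (2003)

\bibitem{FHL}
Furst, M., Hopcroft, J., Luks, E.M.:
Polynomial-time algorithms for permutation groups.
In: Proc. FOCS (1980)

\bibitem{GS}
Goldwasser, S., Sipser, M.:
Private coins versus public coins in interactive proof systems.
In: Proc. STOC (1986)

\bibitem{Heule}
Heule, M.J.H.:
Optimal symmetry breaking for graph problems.
Math. Comput. Sci. 13 (2019)

\bibitem{JKPS}
Janota, M., Kirchweger, M., Peitl, T., Szeider, S.:
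Breaking symmetries in quantified graph search: a comparative study.
In: Proc. AAAI, 11246--11254 (2025). arXiv:2502.15078

\bibitem{Kannan}
Kannan, R.:
Circuit-size lower bounds and non-reducibility to sparse sets.
Inf. Control 55, 40--56 (1982)

\bibitem{KS}
Kauers, M., Seidl, M.:
Symmetries of quantified Boolean formulas.
In: Proc. SAT (2018). arXiv:1802.03993

\bibitem{KST}
K\"obler, J., Sch\"oning, U., Tor\'an, J.:
The Graph Isomorphism Problem: Its Structural Complexity.
Birkh\"auser (1993)

\bibitem{vL}
van Lint, J.H.:
Introduction to Coding Theory, 3rd edn. Springer (1999)

\bibitem{LR}
Luks, E.M., Roy, A.:
The complexity of symmetry-breaking formulas.
Ann. Math. Artif. Intell. 41(1), 19--45 (2004)

\bibitem{SHKS}
Seip, P., Hofstadler, C., Kauers, M., Seidl, M.:
Symmetries of dependency quantified Boolean formulas.
arXiv:2410.15848, revised version (2026)

\bibitem{VV}
Valiant, L.G., Vazirani, V.V.:
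NP is as easy as detecting unique solutions.
Theor. Comput. Sci. 47, 85--93 (1986)

\end{thebibliography}
\end{document}
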